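\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbf S}

\title{$(1,1)$-knots via two shears of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cattabriga and Mulazzani showed that every $(1,1)$-knot in a lens space
$L(p,q)$ is represented by the product of a fixed mapping class of the twice
punctured torus, depending only on $p$ and $q$, with an element of a certain
free group of rank two. We give a short elementary proof of this theorem,
including the description of the free group. Two explicit families of
piecewise linear maps of the torus take the place of the Birman exact
sequence and of the presentation of the torus braid group. The proof also
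computes the representing word, as we illustrate for torus knots.

\medskip\noindent
{\it Mathematics Subject Classification 2020:} Primary 57K10, 57K20;
Secondary 57K30.
\end{abstract}

\section{Introduction and preliminaries}\label{intro}

The class of $(1,1)$-knots, or genus one 1-bridge knots, includes the torus
knots and the two-bridge knots, and its members have been encoded in several
ways: by integer normal forms \cite{CK}, by mapping classes
\cite{CK,CM1,CM2}, by braids on the torus \cite{CMc}, and by arcs in a
punctured plane \cite{Fr}.

Informally, these are the knots that a Heegaard torus cuts into two unknotted
arcs. To be precise, call a properly embedded arc in a solid torus
{\it trivial} if it cobounds a disc with an arc of the boundary. A knot $K$ in
a lens space is a {\it $(1,1)$-knot} if, for some genus one Heegaard
splitting, it meets each of the two solid tori in one trivial arc. Such a knot
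is determined by its gluing map, an element of the pure mapping class group
$PMCG_2(T)$ of the twice punctured torus. Forgetting the punctures defines a
homomorphism
$$\Omega:PMCG_2(T)\to MCG(T),$$
whose kernel consists of the classes isotopic to the identity on the
unpunctured torus.

The main result of Cattabriga and Mulazzani
\cite[Proposition 1 and Theorem 4]{CM1} has two parts: $\ker\Omega$ is freely
generated by two elements $\tau_m,\tau_l$, and every $(1,1)$-knot in $L(p,q)$
is represented by an element of $\ker\Omega$ times a standard element
$\psi_{p,q}$. It refines a rank three version due to Choi and Ko \cite{CK}.
The substance lies in the first part. Its proof, written out in \cite{CM2},
combines three results of Birman \cite{Bi1,Bi2}: the fibration of the
homeomorphism group over a configuration space, a presentation of the pure
two-string braid group of the torus, and the computation of the kernel of the
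connecting homomorphism. The shortest route we know of applies the Birman
exact sequence \cite[Theorem 4.6]{FM} to the once punctured torus, as in
\cite{BLUV}. This again rests on a fibration of homeomorphism groups and its
homotopy sequence.

The proof in this paper uses no fibration, no braid group, and no generators
or relations for any mapping class group. In Section \ref{kernel} we write
down maps that carry the second puncture to any point other than the first.
Two such maps with the same target differ by a word in $\tau_m,\tau_l$, and
the connectedness of $[0,1]$ then shows that these words exhaust
$\ker\Omega$. In Section \ref{standard} we obtain the standard representation
by moving the two arcs of the knot into standard position. Section
\ref{torus}, which is not needed for the theorem, shows how to read off the
word and recovers the formula of \cite{CM1} for torus knots.

Several of the ideas are borrowed. Following a puncture along an isotopy is
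Birman's idea, and our maps are explicit local sections of her evaluation map.
Holding the other puncture still by translations is a classical device, and
freeness is proved by the usual action on the fundamental group (see
\cite[Section 4.2]{FM}). Shears with a tent-shaped profile are familiar in
dynamics as eggbeater maps \cite{PS}. Descriptions of $(1,1)$-knots by a
point moving on the torus appear in \cite{CMc,Fr}.

Throughout, $\S^3=L(1,0)$ and $\S^1\times\S^2=L(0,1)$ count as lens spaces,
arcs and discs are tame, and maps are composed from right to left. As in
\cite{CM2}, two knots are identified if a homeomorphism of the ambient
manifolds takes one to the other.

We quote one classical result, which serves only to match the label $(p,q)$
with a given splitting. By the classification of lens spaces \cite{Re,Br},
$L(p,q)\cong L(p',q')$ with $p,p'\ge0$ implies $p=p'$ and
$q'\equiv\pm q^{\pm1}\pmod p$. These changes of $q$ are realized by twisting
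along a meridian disc, reflecting, and exchanging the solid tori. Thus
\begin{itemize}
\item[($*$)] any two genus one splittings of $L(p,q)$ are related by a
homeomorphism, which may exchange the solid tori.
\end{itemize}
(Bonahon \cite{Bo} proves uniqueness even up to isotopy.) The same fact is
implicit in the proof of \cite[Lemma 2]{CM1}. It is not needed if $L(p,q)$ is
understood to come with its splitting.

\section{$\mathbf{(1,1)}$-knots and $\mathbf{PMCG_2(T)}$}\label{kernel}

Let $T=\R^2/\Z^2$, with punctures $P_1=(0,0)$ and $P_2=(\frac12,\frac12)$, and
let $a$ be the segment joining these two points of the plane. Regard $T$ as
the boundary of a solid torus $H$ whose meridians are the horizontal circles.
Pushing the interior of $a$ into $H$ gives a trivial arc $A$. Let $(H',A')$ be
a copy of $(H,A)$. For $\psi\in PMCG_2(T)$, glue each $z\in\partial H'$ to
$\psi(z)\in\partial H$. The result is the $(1,1)$-knot $K_\psi=A\cup A'$ in
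$H\cup_\psi H'$.

Let $\lambda(r)=2\,\mathrm{dist}(r,\Z)$. This function is $1$-periodic and
$2$-Lipschitz, with $\lambda(0)=0$ and $\lambda(\frac12)=1$. The two shears of
the title are
$$\tau_m(x,y)=(x+\lambda(y),\,y),\qquad \tau_l(x,y)=(x,\,y+\lambda(x)).$$
They fix both punctures. We denote by $F$ the subgroup of $PMCG_2(T)$ that
they generate.

These are the generators used in \cite{CM1}. Indeed, let
$\alpha,\eta,\beta,\gamma$ be the circles $x=\frac34$, $x=\frac14$,
$y=\frac34$, $y=\frac14$, and orient $T$ so that the right-handed Dehn twists
$t_\alpha$ and $t_\beta$ act on $H_1(T)=\Z^2$ by
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$. The rising and
falling halves of $\lambda$ produce opposite twists, so
$\tau_m=t_\beta t_\gamma^{-1}$ and $\tau_l=t_\eta t_\alpha^{-1}$. Also $\eta$
is isotopic, away from the punctures, to the curve $\tau_m^{-1}(\alpha)$,
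which is the graph $x=\frac34-\lambda(y)$.

\medskip

For $v=(v_1,v_2)\in\R^2$ we call {\it slides} the maps
\begin{align*}
X_v(x,y)&=(x,y)+\lambda(x)\,v, &&\text{defined when } |v_1|<\tfrac12,\\
Y_v(x,y)&=(x,y)+\lambda(y)\,v, &&\text{defined when } |v_2|<\tfrac12.
\end{align*}
Slides are homeomorphisms of $T$, and so is $(1-s)X_v+sY_v$ for $0\le s\le1$
when both are defined. To see this, note that each of these maps of $\R^2$ has
the form $z\mapsto z+\mu(z)v$, where $\mu$ is $\Z^2$-periodic and
$r\mapsto\mu(z+rv)$ has Lipschitz constant less than $1$. It therefore takes
each line parallel to $v$ bijectively to itself, and descends to a continuous
bijection of $T$.

All these maps fix $P_1$ and send $P_2$ to $P_2+v$. Every point of $T-\{P_1\}$
is the image of $P_2$ under some slide, since it can be written as $P_2+v$
with $v$ in the square $[-\frac12,\frac12]^2$ and not a corner. Finally, as
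$\tau_l$ preserves $x$ and $\tau_m$ preserves $y$, we have
\begin{equation}\label{shift}
X_{v+(0,n)}=X_v\,\tau_l^{\,n},\qquad Y_{v+(n,0)}=Y_v\,\tau_m^{\,n}
\qquad(n\in\Z).
\end{equation}

\begin{lemma}\label{slides}
If two slides $S,S'$ satisfy $S(P_2)=S'(P_2)$, then the class of $S^{-1}S'$
belongs to $F$.
\end{lemma}

\begin{proof}
If $S=X_v$ and $S'=X_w$, then $w-v\in\Z^2$ and $|w_1-v_1|<1$. So $w-v=(0,n)$
and (\ref{shift}) applies. Two slides of type $Y$ are treated in the same way.

If $S=X_v$ and $S'=Y_w$, put $u=(v_1,w_2)$. Both $X_u$ and $Y_u$ are defined
and $u\equiv v\equiv w\pmod{\Z^2}$, so by the first case we may assume
$v=w=u$. Then $X_u^{-1}\circ\big((1-s)X_u+sY_u\big)$ is an isotopy from the
identity to $S^{-1}S'$ which fixes both punctures.
\end{proof}

\begin{proposition}\label{free}
The elements $\tau_m$ and $\tau_l$ form a free basis of $\ker\Omega$.
\end{proposition}

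\begin{proof}
The isotopies $Y_{(t,0)}$ and $X_{(0,t)}$, $0\le t\le1$, join the identity to
$\tau_m$ and $\tau_l$, so $F\subset\ker\Omega$. They fix $P_1$ and drag $P_2$
around the circles $m=\{y=\frac12\}$ and $l=\{x=\frac12\}$, which form a free
basis of $\pi_1(T-\{P_1\},P_2)$. Hence $\tau_m$ and $\tau_l$ act on this group
as conjugation by $m^{-1}$ and $l^{-1}$. A free group of rank two has trivial
centre, so no nonempty reduced word in $\tau_m,\tau_l$ acts trivially. Thus
they freely generate $F$.

Now let $\psi\in\ker\Omega$, and let $g_t$ be an isotopy of $T$ from the
identity to $\psi$. Replacing $g_t(z)$ by $g_t(z)-g_t(P_1)$ changes neither
$g_0$ nor $g_1$, so we may assume that every $g_t$ fixes $P_1$. For each $t$
choose a slide $S_t$ with $S_t(P_2)=g_t(P_2)$. Then $S_t^{-1}g_t$ fixes both
punctures, and by Lemma \ref{slides} the coset
$$C_t=F\,S_t^{-1}g_t\subset PMCG_2(T)$$
does not depend on the choice.

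The inequalities defining slides are open conditions on $v$. So near any given
time we can choose $S_t$ continuously in $t$, and $S_t^{-1}g_t$ is then an
isotopy fixing the punctures. Hence $C_t$ is locally constant on $[0,1]$, and
therefore constant. Taking $S_0$ and $S_1$ to be the identity gives
$F=C_0=C_1=F\psi$, that is, $\psi\in F$.
\end{proof}

\section{Standard decomposition}\label{standard}

We first recall the standard elements of \cite{CM1}. They are $\psi_{0,1}=1$,
$\psi_{1,0}=t_\beta t_\alpha t_\beta$ and, for coprime $0<q<p$ with continued
fraction $p/q=[a_1,\dots,a_n]$,
$$\psi_{p,q}=\begin{cases}
t_\alpha^{a_1}t_\beta^{-a_2}\cdots t_\alpha^{a_n}&\text{for $n$ odd},\\
t_\alpha^{a_1}t_\beta^{-a_2}\cdots t_\beta^{-a_n}\,\psi_{1,0}
&\text{for $n$ even}.
\end{cases}$$
On $H_1(T)$, the element $\psi_{1,0}$ sends $(1,0)$ to $(0,1)$, while
$t_\alpha^{a_i}$ adds $a_i$ times the first coordinate to the second and
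$t_\beta^{-a_i}$ adds $a_i$ times the second to the first. So $\psi_{p,q}$
runs Euclid's algorithm backwards and takes the meridian $(1,0)$ to $(q,p)$.
In other words, $H\cup_{\psi_{p,q}}H'=L(p,q)$. Since $\alpha$ and $\beta$ miss
$a$, the map $\psi_{p,q}$ fixes $a$, and $K_{\psi_{p,q}}$ is the trivial knot.

We also need the elementary fact that all trivial arcs in $H$ are isotopic
when their ends are free to move.

\begin{lemma}\label{arcs}
Let $B$ be a trivial arc in $H$ with endpoints $Q_1,Q_2$. Some homeomorphism
of $H$ isotopic to the identity takes $(B,Q_1,Q_2)$ to $(A,P_1,P_2)$.
\end{lemma}

\begin{proof}
Thickening the disc that makes $B$ trivial gives a half-ball with its flat
face on $T$, in which $B$ is a standard semicircle. The same holds for $A$. By
an isotopy of $H$, shrink the first half-ball, move it along $T$ onto the
second, and turn it about its axis until the semicircles coincide with their
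endpoints in the required order.
\end{proof}

\begin{theorem}\label{main}
For every $(1,1)$-knot $K$ in $L(p,q)$ there are elements $\psi',\psi''$ of
$\ker\Omega$, the free group on $\tau_m$ and $\tau_l$, such that $K=K_\psi$
with $\psi=\psi'\psi_{p,q}=\psi_{p,q}\psi''$.
\end{theorem}

\begin{proof}
Write $\theta$ for a homeomorphism representing $\psi_{p,q}$. By ($*$) we may
assume that $K$ lies in $H\cup_\theta H'$ and meets each solid torus in a
trivial arc. Number the two points where $K$ crosses the torus. Lemma
\ref{arcs} gives homeomorphisms $f$ of $H$ and $f'$ of $H'$, isotopic to the
identity, which take the two arcs to $A$ and $A'$ and the two points to
$P_1,P_2$.

The homeomorphism $\psi=f\,\theta\,(f')^{-1}$ of $T$ fixes both punctures.
Since $\psi f'=f\theta$, the maps $f$ and $f'$ fit together to a homeomorphism
$$(H\cup_\theta H',\,K)\to(H\cup_\psi H',\,K_\psi).$$
Moreover $\psi$ is isotopic to $\theta$ on the unpunctured torus. So
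$\psi'=\psi\theta^{-1}$ and $\psi''=\theta^{-1}\psi$ lie in $\ker\Omega$,
which is free on $\tau_m,\tau_l$ by Proposition \ref{free}.
\end{proof}

\section{Representation of torus knots}\label{torus}

The proof of Proposition \ref{free} gives a rule for finding the word.

\begin{corollary}\label{rule}
Let $g_t$ be an isotopy, fixing $P_1$, from the identity to a map $w$ that
also fixes $P_2$. Suppose that the loop $g_t(P_2)$ meets the circles $x=0$ and
$y=0$ in finitely many transverse crossings. Record $\tau_m^{\pm1}$ at each
crossing of $x=0$ and $\tau_l^{\pm1}$ at each crossing of $y=0$, with exponent
$+1$ when the coordinate increases. These letters, written from right to left,
spell $w$.
\end{corollary}

\begin{proof}
Between crossings write $g_t(P_2)=P_2+v$ with $|v_1|,|v_2|<\frac12$. The class
of $X_v^{-1}g_t$ is constant there, and equals that of $Y_v^{-1}g_t$ by the
proof of Lemma \ref{slides}. It starts at $1$ and ends at $w$. At an upward
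crossing of $y=0$ the slide $X_v$ extends continuously, after which $v$ must
be replaced by $v-(0,1)$. By (\ref{shift}), this multiplies the class on the
left by $\tau_l$. The other three kinds of crossing are analogous.
\end{proof}

As an application we recover \cite[Theorem 5]{CM1}. The torus knot
$\mathbf t(k,h)$ is the simple closed curve of class $(k,h)$ on $T\subset\S^3$.

\begin{proposition}
For coprime $k,h$ with $0<|k|<h$, we have $\mathbf t(k,h)=K_{w\psi_{1,0}}$,
where
$$w=\prod_{i=1}^h
\tau_m^{\lfloor(i-1)k/h\rfloor-\lfloor ik/h\rfloor}\,\tau_l^{-1}.$$
\end{proposition}

\begin{proof}
For small $\varepsilon>0$, the closed line of direction $(k,h)$ through
$Q=(\varepsilon,\varepsilon^2)$ meets the segment $P_1Q$ only at $Q$. Apply
the homeomorphism of the unit square that fixes its boundary, sends $Q$ to
$P_2$, and is linear on the segments from $Q$ to the boundary. The line
becomes a curve $c$ that meets $a$ only at $P_2$ and has the same crossings
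with $x=0$ and $y=0$.

Let $w$ be obtained by dragging $P_2$ once around $c$ in the direction
$-(k,h)$, inside a thin annulus. The arc $w(a)$ follows $a$ to the annulus and
then spirals once around it to $P_2$. After a small isotopy, $a\cup w(a)$ is
thus a simple closed curve parallel to $c$. Since $\psi_{1,0}$ fixes $a$, the
knot $K_{w\psi_{1,0}}$ arises from this curve by pushing $a$ into $H$ and
$w(a)$ into $H'$. So it is $\mathbf t(k,h)$.

To read $w$ from left to right by Corollary \ref{rule}, follow the line
backwards in time, from $Q$ to $Q+(k,h)$. It reaches height $i$ at
$x=\varepsilon+(i-\varepsilon^2)k/h$, whose integer part is
$\lfloor ik/h\rfloor$, and it has no crossing after height $h$. The crossings
after height $i-1$, up to and including height $i$, therefore give the $i$-th
factor in the statement.
\end{proof}

For example, the trefoil $\mathbf t(2,3)$ is represented by
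$\tau_l^{-1}(\tau_m^{-1}\tau_l^{-1})^2\,t_\beta t_\alpha t_\beta$.

\end{document}
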